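\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ow}{\overline w}
\newcommand{\uw}{\underline w}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}\allowdisplaybreaks

\title{\Large\bfseries Existence, uniqueness and blow-up rate of large solutions for subordinate Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
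\maketitle

\begin{abstract}\noindent
We give necessary and sufficient conditions for the existence, and for the uniqueness, of a large solution to $\phi(-\Delta)u+f(u)=0$ in a bounded $C^{1,1}$ open set, for power-like $\phi$ and $f$. Both are read off from a first-order ordinary differential equation, which also yields two-sided estimates. The resulting Keller-Osserman condition is a pure integrability condition, equivalent to the existence of a maximal solution. For $(-\Delta)^{\alpha/2}$ it is $\int^\infty f^{-1/(1+\alpha)}<\infty$. We also show that uniqueness can fail for the fractional Laplacian in a ball, with a convex $f$.

\medskip\noindent 35J61, 35B44, 35R11, 31C05
\end{abstract}

\section{Introduction}

A large solution of the equation
\[
\Delta u=f(u)\quad\text{in }\Omega
\]
is a solution that tends to infinity at $\partial\Omega$. For a positive nondecreasing $f$ with primitive $F$ and a smooth bounded domain, Keller \cite{keller} and Osserman \cite{osserman} showed that there is one exactly when $\int^\infty F^{-1/2}<\infty$. The same condition bounds all solutions locally uniformly from above, and so produces a maximal solution. Uniqueness is known in many situations, for instance in a ball, see \cite{CDG}.

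For nonlocal operators, harmonic functions may themselves explode at the boundary. Solutions dominated by harmonic functions are called moderate and are treated in \cite{BJK,BVW}. A large solution is required to explode faster. Let $L=-\phi(-\Delta)$, where $\phi$ is a complete Bernstein function with weak scaling at infinity, and let $\Omega\subset\R^d$, $d\ge2$, be a bounded $C^{1,1}$ open set, with distance to the boundary $\delta$. We look for nonnegative solutions of
\begin{equation}\label{eq:eq}
Lu=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\Omega^c,
\end{equation}
and call such a solution \emph{large} if
\begin{equation}\label{eq:large}
\lim_{\Omega\ni x\to\partial\Omega}V^*(\delta(x))u(x)=\infty .
\end{equation}
Here $V$ and $V^*$ are the renewal functions attached to $\phi$ and to its conjugate. They are comparable to $\Phi(t):=\phi(t^{-2})^{-1/2}$ and $t/\Phi(t)$, respectively. The nonlinearity is power-like in the sense of \eqref{eq:f} below.

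Consider first $\phi(\lambda)=\lambda^{\alpha/2}$ and $f(s)=s^p$, and put $p^*=\frac{2+\alpha}{2-\alpha}$. For $1+\alpha<p<p^*$, Chen, Felmer and Quaas \cite{CFQ} found a solution comparable to $\delta^{-\alpha/(p-1)}$. Their uniqueness and nonexistence statements concern solutions already known to behave like a power of $\delta$. Chen, Hajaiej and Wang \cite{CHW} identified the endpoint $p^*$ and obtained this solution as a limit of moderate ones. They also showed that the limit is infinite for $p\le1+\alpha$. The ball was studied in \cite{BB}. Abatangelo \cite{Aba} considered power-like $f$ and proposed
\begin{equation}\label{eq:Aba}
\int_1^\infty\big(s/f(s)\big)^{1/\alpha}\,ds<\infty
\end{equation}
as a fractional Keller-Osserman condition. For spectral operators and for cylinders, see \cite{BW} and \cite{CD}.

The work closest to ours is by Chowdhury, Vondra\v cek and Wagner \cite{CVW}. Define $U(t)>0$ by $\Phi(t)^2f(U(t))=U(t)$; this is comparable to their $\psi(V(t))$. They pointed out a gap in \cite{Aba} and strengthened \eqref{eq:Aba} to a condition which, by \cite[Remark 3.3]{CVW}, reads
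\begin{equation}\label{eq:R1}
\int_0^tU(s)\,ds\lesssim tU(t),\qquad 0<t\le1 .
\end{equation}
Their Theorem 4.1 gives a large solution $u\lesssim U(\delta)$ under \eqref{eq:R1}, the growth condition $V^*(t)U(t)\to\infty$ as $t\downarrow0$, and
\begin{equation}\label{eq:S}\tag{S}
\int_0^1\Phi(t)f\Big(\frac{\Phi(t)}t\Big)\,dt<\infty .
\end{equation}
It does not address necessity, uniqueness or the exact rate. The existence of a universal upper bound is raised in \cite[Section 5]{CVW} as an open problem, even for the fractional Laplacian.

In this paper we settle these questions for the same $\phi$, $f$ and $\Omega$, by comparison with the one-dimensional problem
\begin{gather}
y'+\Phi^2f(y')=\frac{\Phi'}{\Phi}\,y,\qquad y'>0\quad\text{on }(0,1],\label{eq:ode}\\
y(0+)=0,\qquad \lim_{t\downarrow0}V^*(t)y'(t)=\infty .\label{eq:odebc}
\end{gather}
One may think of $y(t)$ as the mass of $u$ in the strip $\{\delta<t\}$. Our main result, Theorem \ref{thm:main}, says that \emph{there is no large solution, exactly one, or a continuum of them, according as \eqref{eq:ode}--\eqref{eq:odebc} has no solution, exactly one, or more than one}. Each solution $y$ gives a large solution comparable to $y'(\delta\wedge1)$. The Keller-Osserman condition that emerges is
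\begin{equation}\label{eq:KO}\tag{KO}
\int_0^1f^{-1}\Big(\frac1{t\,\Phi(t)^2}\Big)\,dt<\infty .
\end{equation}
It is strictly weaker than \eqref{eq:R1}. We obtain the following consequences.
\begin{itemize}
\item Conditions \eqref{eq:KO} and \eqref{eq:S} alone imply existence (Corollary \ref{cor:integral}).
\item Condition \eqref{eq:KO} is equivalent to a universal upper bound for the solutions of \eqref{eq:eq}, and to the existence of a maximal solution (Theorem \ref{thm:KO}).
\item If \eqref{eq:R1} holds, or if $\phi$ and $f$ vary regularly, then \eqref{eq:KO} and \eqref{eq:S} are also necessary, the large solution is unique, and its rate is explicit (Theorem \ref{thm:rate}).
\item Conditions \eqref{eq:Aba} and \eqref{eq:S} do not imply existence, and an oscillating convex $f$ may have a continuum of large solutions (Remark \ref{rem:examples}).
\end{itemize}

Section 2 collects the linear theory and introduces a substitute for $\delta$ adapted to $L$. In Section 3 we study \eqref{eq:ode}, build barriers from its solutions, and prove an a priori estimate under \eqref{eq:KO}. Section 4 contains the main theorem. Section 5 treats the universal bound, explicit rates and examples.

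The notation $A\lesssim B$ means $A\le CB$ for a constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$. Constants may depend on $\phi$, $f$ and $\Omega$, but not on the solution of \eqref{eq:eq} or \eqref{eq:ode} under consideration. A positive function $q$ on $(0,1]$ is \emph{doubling} if $q(s)\asymp q(t)$ for $t/2\le s\le t$.

\section{Preliminaries}

Let $\phi$ be a complete Bernstein function without drift, with $\phi(0)=0$, such that
\[
\lambda^{\delta_1}\lesssim\phi(\lambda t)/\phi(t)\lesssim\lambda^{\delta_2},\qquad\lambda,t\ge1,
\]
for some $0<\delta_1\le\delta_2<1$. Then $L$ generates a subordinate Brownian motion and
\[
Lu(x)=\mathrm{P.V.}\int_{\R^d}(u(z)-u(x))j(|z-x|)\,dz,
\]
with $j$ positive, continuous and decreasing. Put
\[
\kappa(t)=\frac1{t\,\Phi(t)^2}.
\]
On every bounded interval $(0,R]$ we have
\[
V\asymp\Phi,\qquad V^*\asymp t/\Phi,\qquad \Phi'\asymp\Phi/t,\qquad j\asymp t^{-d}\Phi^{-2},
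\]
see \cite[Section 2]{CVW} and \cite[Theorem 2.3]{KSV}. Concavity of $\phi$ gives $\Phi'\le\Phi/t$, so $\Phi/t$ is nonincreasing. Scaling gives $(s/t)^{\delta_2}\lesssim\Phi(s)/\Phi(t)\lesssim(s/t)^{\delta_1}$ for $s\le t\le R$. Hence, in the same range,
\begin{equation}\label{eq:j}
\frac1{t^2}\int_{|z|<t}|z|^2j(|z|)\,dz\asymp\int_{|z|\ge t}j(|z|)\,dz\asymp\frac1{\Phi(t)^2},\qquad j(s)\lesssim\Big(\frac ts\Big)^{d+2}j(t).
\end{equation}

As in \cite{Aba,CVW}, the function $f\in C^1[0,\infty)$ is increasing, $f(0)=0$, and
\begin{equation}\label{eq:f}
(1+m)f(s)\le sf'(s)\le(1+M)f(s),\qquad s>0,
\end{equation}
for some $0<m\le M$. We use this, often without comment, in the form
\[
\lambda^{1+m}f(s)\le f(\lambda s)\le\lambda^{1+M}f(s),\qquad\lambda\ge1 .
\]

Let $\cX$ be the space of functions in $L^1(\R^d)\cap C(\Omega)$ that vanish off $\Omega$. For $u\in\cX$, an open $D\subset\Omega$ and $F\in C(D)$, we write $Lu\ge F$ in $D$ if $\int uL\xi\ge\int F\xi$ for all $0\le\xi\in C_c^\infty(D)$. If $u\in\cX\cap C^2(\Omega)$, then $Lu$ is continuous in $\Omega$ and this is the pointwise inequality. A \emph{subsolution} is a nonnegative $u\in\cX$ with $Lu\ge f(u)$ in $\Omega$. \emph{Supersolutions} and \emph{solutions} are defined likewise. This is the class of solutions in \cite[Theorem 4.1]{CVW}.

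We need three facts from the linear theory. Below, $G_D$ is the Green operator of $D$.
\begin{itemize}
\item[(P1)] A nonnegative function $v$ on $\R^d$ that is harmonic in $\Omega$ belongs to $C^2(\Omega)$ and satisfies $Lv=0$ there \cite[Lemmas 2.2 and 3.1]{GKL}. Moreover, $|\nabla v|\lesssim v/\delta$ in $\Omega$ \cite[Theorem 1.1 and Proposition 1.3]{KR}.
\item[(P2)] We have $G_\Omega1\asymp\Phi(\delta)$. The Martin integral $h$ of the surface measure is harmonic in $\Omega$, vanishes off $\Omega$, and satisfies $h\asymp\Phi(\delta)/\delta$ in $\Omega$. Both estimates come from the Green function estimates of \cite{CKS}, see \cite[Section 4 and (4.16)]{BVW}.
\item[(P3)] If $D$ is smooth and bounded, then $G_D:L^\infty(D)\to C_0(D)$ is compact and $LG_DF=-F$ in $D$. See \cite[Section 2]{BVW} and \cite{GKL}. Compactness holds because, by the same estimates and continuity off the diagonal, $x\mapsto G_D(x,\cdot)$ is continuous from $\overline D$ to $L^1(D)$.
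\end{itemize}
Normal coordinates near $\partial\Omega$ give, for $x\in\Omega$,
\begin{align}
|\{z\in\Omega:\delta(z)\le s\}\cap B(x,r)|&\lesssim sr^{d-1},&& r,s>0,\label{eq:vol1}\\
|\{z\in\Omega:s/2\le\delta(z)\le s\}\cap B(x,3\delta(x))|&\gtrsim s\,\delta(x)^{d-1},&&0<s\le\delta(x).\label{eq:vol2}
\end{align}

Fix a ball $B_0$ at positive distance from $\Omega$ and a small $c>0$. Put $b(x)=c\int_{B_0}j(|x-z|)\,dz$ and $g=G_\Omega b$. Then $b\asymp1$ in $\Omega$. By the Ikeda-Watanabe formula, $g+c1_{B_0}$ is harmonic in $\Omega$. Thus (P1) applies to it, and $Lg=-b$. Define
\[
\rho=g/h\quad\text{in }\Omega .
\]
By (P2), if $c$ is small, there is $N\ge2$ such that
\[
2\delta/N\le\rho\le\delta,\qquad\rho<1/4 .
\]
By (P1), $\rho\in C^2(\Omega)$ and $|\nabla\rho|\lesssim\rho/\delta\le1$. Treating $|x-z|<\delta(x)$ and $|x-z|\ge\delta(x)$ separately, we get
\begin{equation}\label{eq:lip}
|\rho(x)-\rho(z)|\lesssim|x-z|,\qquad x,z\in\Omega .
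\end{equation}
By \eqref{eq:vol1}, $q(\rho)\in L^1(\Omega)$ whenever $q$ is doubling and integrable. For $u\ge0$ and $r,s\in(0,1]$ put
\[
T_ru(x)=\int_\Omega u(z)j(r+|x-z|)\,dz,\qquad A_s=\{s/N\le\rho\le s\}.
\]
By \eqref{eq:j}, $T_{r/2}u\asymp T_ru$ in $\Omega$.

\begin{lemma}\label{lem:layers}
Let $x\in\Omega$, $0<s\le r\le1$, $u\ge0$, and let $q$ be doubling. Then
\begin{enumerate}
\item $T_r1(x)\lesssim r\kappa(r)$ and $T_r\big(q(\rho)1_{\{\rho\le s\}}\big)(x)\lesssim\kappa(r)\int_0^sq$;
\item $T_r1_{A_s}(x)\gtrsim s\kappa(r)$ if $r=\rho(x)$;
\item $T_r\big(1_{\{\rho\le s\}}T_su\big)(x)\lesssim s\kappa(s)\,T_ru(x)$.
\end{enumerate}
The constant in (i) depends on $q$ only through its doubling constant.
\end{lemma}

\begin{proof}
The first bound in (i) follows from \eqref{eq:j}. For $q=1$, split $\Omega$ into $B(x,r)$ and dyadic annuli. Then \eqref{eq:vol1} gives the bound $C\sum_{n\ge0}s\kappa(2^nr)\le2Cs\kappa(r)$. For general $q$, sum over the layers $\{2^{-n-1}s<\rho\le2^{-n}s\}$. Part (ii) follows from \eqref{eq:vol2}, because $A_s\supset\{s/2\le\delta\le s\}$.

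For (iii), one of $r+|x-z|$ and $s+|z-z'|$ is at least half of $r+|x-z'|$. This gives the familiar inequality of 3P type
\[
j(r+|x-z|)\,j(s+|z-z'|)\lesssim j(r+|x-z'|)\big[j(r+|x-z|)+j(s+|z-z'|)\big].
\]
By (i), the integral of the bracket over $\{\rho(z)\le s\}$ is at most $Cs\kappa(s)$. Now integrate against $u(z')\,dz'$.
\end{proof}

Our barriers have the form $h\,\theta(g/h)$. Composing a convex or concave function with such a quotient is a device used for the Laplacian by Brezis and Cabr\'e \cite{BC}. For $x\in\Omega$, let $\mu_x$ be the image under $\rho$ of the measure $h(z)j(|x-z|)\,dz$ on $\Omega$. It is carried by $(0,1/4)$.

\begin{lemma}\label{lem:identity}
Let $x\in\Omega$ and $t=\rho(x)$. Then
\begin{equation}\label{eq:mu}
\mu_x((0,s])\asymp\mu_x([s/N,s])\asymp\Phi(s)\kappa(t),\qquad0<s\le t/2 .
\end{equation}
Let $\theta\in C^2(0,1)$ be such that $w=h\,\theta(\rho)$, extended by zero, is integrable. With $\ell(s)=\theta(t)+\theta'(t)(s-t)$,
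\begin{equation}\label{eq:identity}
Lw(x)=-b(x)\theta'(t)+\int(\theta-\ell)\,d\mu_x .
\end{equation}
Suppose further that, for some $q\in\R$ and $E>0$, we have $|\theta-q|+t|\theta'|+t^2|\theta''|\le E$ on $[t/2,2t]$ and $\theta\le q+E$ on $[2t,1)$. Then
\begin{equation}\label{eq:upper}
Lw(x)\le\int_{(0,t/2)}(\theta-q)\,d\mu_x+CE\,\Phi(t)\kappa(t).
\end{equation}
\end{lemma}

\begin{proof}
If $\rho(z)\le t/2$, then $|x-z|\gtrsim t$ by \eqref{eq:lip}, so $j(|x-z|)\asymp j(t+|x-z|)$. Since $h\asymp\Phi'(\rho)$, \eqref{eq:mu} follows from Lemma \ref{lem:layers}(i) and (ii).

The function $h\,\ell(\rho)=\ell(0)h+\theta'(t)g$ is mapped by $L$ to $-\theta'(t)b$. The difference $w-h\,\ell(\rho)$ vanishes off $\Omega$, and vanishes to second order at $x$. This proves \eqref{eq:identity}.

By \eqref{eq:lip} and \eqref{eq:j},
\[
\int_{[t/2,2t]}\frac{(s-t)^2}{t^2}\,\mu_x(ds)\lesssim\frac{\Phi(t)}t\int\Big(1\wedge\frac{|z|^2}{t^2}\Big)j(|z|)\,dz\lesssim\Phi(t)\kappa(t).
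\]
If $\rho(z)\ge s\ge2t$, then $|x-z|\gtrsim s$ and $h(z)\lesssim\Phi(s)/s$. So $\mu_x([s,1))\lesssim1/(s\Phi(s))$, and
\[
\int_{[2t,1)}\frac st\,\mu_x(ds)\lesssim\sum_{n\ge1,\ 2^nt<1}\frac1{t\,\Phi(2^nt)}\lesssim\Phi(t)\kappa(t).
\]
Finally, $\theta-\ell$ is at most $\theta-q+E$ on $(0,t/2)$, at most $E(s-t)^2/t^2$ on $[t/2,2t]$, and at most $2Es/t$ on $[2t,1)$. Also $b|\theta'(t)|\lesssim E/t\lesssim E\Phi(t)\kappa(t)$. Inserting these bounds in \eqref{eq:identity} gives \eqref{eq:upper}.
\end{proof}

We also need an averaging operation. Fix $0\le\eta\in C_c^\infty(\frac1{4N},1)$, positive on $[\frac1{2N},\frac12]$, with $\int\eta(r)\,dr/r=1$. For $\vartheta\in C(0,1]$ put
\[
\widetilde\vartheta(s)=\int_0^s\vartheta(r)\,\eta(r/s)\,\frac{dr}r .
\]
This function is smooth, and for every constant $q$,
\begin{equation}\label{eq:av1}
|\widetilde\vartheta(s)-q|+s|\widetilde\vartheta'(s)|+s^2|\widetilde\vartheta''(s)|\lesssim\sup_{[s/(4N),\,s]}|\vartheta-q| .
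\end{equation}
Let $t=\rho(x)$ and $\sigma_x(r)=r^{-1}\int_{(0,t/2)}\eta(r/s)\,\mu_x(ds)$. If $\int_0^1|\vartheta|\Phi'<\infty$, then Fubini's theorem and \eqref{eq:mu} give
\begin{equation}\label{eq:av2}
\int_{(0,t/2)}\widetilde\vartheta\,d\mu_x=\int_0^t\vartheta\,\sigma_x\,dr,\qquad
c_1\,1_{\{r<t/(4N)\}}\le\frac{\sigma_x(r)}{\kappa(t)\Phi'(r)}\le c_1C_1,
\end{equation}
with fixed constants $c_1>0$ and $C_1\ge1$.

\section{The Keller-Osserman condition and the barriers}

The map $p\mapsto p+\Phi(t)^2f(p)$ is a $C^1$ diffeomorphism of $(0,\infty)$. So \eqref{eq:ode} can be solved for $y'$, with a $C^1$ right-hand side that is increasing in $y$ and lies between $0$ and $\Phi'y/\Phi$. Hence for each $a>0$ there is exactly one solution $y_a$ on $(0,1]$ with $y_a(1)=a$, and $a\Phi/\Phi(1)\le y_a\le a$. Omitting the index $a$ when it is fixed, we put
\[
\Psi=y',\qquad k=\frac y\Phi,\qquad\gamma=\frac{\Psi}{k\Phi'},\qquad\beta=1-\gamma=\frac{\Phi^2f(\Psi)}{k\Phi'} .
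\]
Then $0<\beta,\gamma<1$ and
\begin{equation}\label{eq:rel}
\frac{y'}y=\gamma\frac{\Phi'}\Phi,\qquad-k'=\beta k\frac{\Phi'}\Phi=\Phi f(\Psi),\qquad f(\Psi)\asymp\beta y\kappa,\qquad f(\Psi)\le y\kappa,\qquad\Psi\le\frac{k\Phi}t .
\end{equation}
For fixed $t$, both $y_a(t)$ and $\Psi_a(t)$ are continuous and strictly increasing in $a$, with limits $0$ and $\infty$ as $a\to0$ and $a\to\infty$.

Since $y$ increases and $k$ decreases, both are doubling. For $t/2\le s\le t$, \eqref{eq:ode} then gives $\Psi(s)+\Phi(t)^2f(\Psi(s))\asymp\Psi(t)+\Phi(t)^2f(\Psi(t))$. Thus $\Psi$ is doubling, and so are $\beta$ and $\gamma$. Consequently there are constants $D_\Lambda\ge1$, nondecreasing in $\Lambda\ge1$ and independent of $a$, such that
\begin{equation}\label{eq:doub}
q(s)\le D_\Lambda\,q(t)\qquad\text{for }q\in\{y,k,\Psi,\beta,\gamma\},\quad \Lambda^{-1}\le s/t\le\Lambda .
\end{equation}

We sort the solutions by their behaviour at zero:
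\[
\cP=\{a:y_a(0+)>0\},\quad\cM=\{a:k_a(0+)<\infty\},\quad\cB=\Big\{a:\lim_{t\downarrow0}\frac{\Psi_a(t)}{\Phi'(t)}=\infty\Big\}.
\]
The sets $\cP$ and $\cB$ are upward closed, and both are disjoint from $\cM$. The solutions of \eqref{eq:ode}--\eqref{eq:odebc} are the $y_a$ with $a$ in the (possibly empty) interval
\[
\cL=\cB\setminus\cP .
\]

\begin{lemma}\label{lem:sets}
\begin{enumerate}
\item The set $\cP$ is open, and it is nonempty if and only if \eqref{eq:KO} holds. If $a\in\cP$, then $\beta_a(0+)=1$.
\item The set $\cM$ is open, and it is nonempty if and only if \eqref{eq:S} holds.
\item If $t\Phi(t)f(\Phi(t)/t)$ is bounded on $(0,1]$, then $\cB=(0,\infty)\setminus\cM$. This is the case under \eqref{eq:S}.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that a doubling function $q$ with $\int_0^1q\,dt/t<\infty$ tends to zero at $0$.

(i) If $a\in\cP$, then $\int_0^1\gamma\,dt/t<\infty$ by \eqref{eq:rel}, so $\beta\to1$. Hence $f(\Psi)\gtrsim y(0+)\kappa$ near zero, and \eqref{eq:KO} follows from $\int_0^1\Psi\le a$. Conversely, assume \eqref{eq:KO} and choose $t_n$ with $\int_0^{t_n}f^{-1}(\kappa)<1/n$. Wherever $y\le1$ we have $y'\le f^{-1}(\kappa)$, so $y$ cannot rise from $0$ to $1/n$ within $(0,t_n)$. Therefore $\cP=\bigcup_n\{a:y_a(t_n)>1/n\}$, which is open and nonempty.

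(ii) If $a\in\cM$, then $\int_0^1\beta\,dt/t<\infty$, so $\gamma\to1$ and $\Psi\gtrsim k(1)\Phi/t$ near zero. Now \eqref{eq:S} follows from $\int_0^1\Phi f(\Psi)\le k(0+)$. Conversely, assume \eqref{eq:S} and choose $t_n$ with $\int_0^{t_n}\Phi f(2n\Phi/t)\,dt<n$. By \eqref{eq:rel}, $k$ cannot fall from $2n$ to $n$ within $(0,t_n)$. Therefore $\cM=\bigcup_n\{a:k_a(t_n)<n\}$, which is open and nonempty.

(iii) If $\Psi(t)\le\lambda\Phi'(t)$ with $\lambda\ge1$, then \eqref{eq:ode} gives $k(t)\lesssim\lambda+\lambda^{1+M}t\Phi(t)f(\Phi(t)/t)$. Since $k$ is monotone, $a\notin\cB$ implies $a\in\cM$. The last claim follows from the first sentence of the proof.
\end{proof}

\begin{lemma}\label{lem:distinct}
If $a_1\in\cL$ and $a_2>a_1$, then $\Psi_{a_2}/\Psi_{a_1}$ is unbounded.
\end{lemma}

\begin{proof}
We use the indices $1,2$. The quotient $\beta/\gamma=\Phi^2f(\Psi)/\Psi$ increases with $\Psi$, so $\beta_2>\beta_1$. Since $(\log(y_2/y_1))'=-(\beta_2-\beta_1)\Phi'/\Phi$, we get from \eqref{eq:ode} that
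\[
a_2/a_1\le y_2/y_1\le(\Psi_2/\Psi_1)^{1+M}.
\]
Hence $\beta_2\gamma_1\ge\lambda\beta_1\gamma_2$ with $\lambda=(a_2/a_1)^{m/(1+M)}>1$, and
\[
\beta_2-\beta_1=\beta_2\gamma_1-\beta_1\gamma_2\ge(1-1/\lambda)\beta_1\gamma_1 .
\]
Suppose that $\Psi_2/\Psi_1$ is bounded. Then so is $y_2/y_1$, and $\int_0^1\beta_1\gamma_1\,dt/t<\infty$. Thus $\beta_1\gamma_1\to0$, and by continuity $\gamma_1\to1$ or $\beta_1\to1$. In the first case $\int_0^1\beta_1\,dt/t<\infty$, so $a_1\in\cM$. In the second $\int_0^1\gamma_1\,dt/t<\infty$, so $a_1\in\cP$. Both contradict $a_1\in\cL$.
\end{proof}

Note that $\Psi(\rho)\asymp h\cdot(k\gamma)(\rho)$. The measure $\mu_x$ is known only up to constants, so we modify $k\gamma$ by a bounded factor, in a different way for each of the two barriers.

\begin{prop}\label{prop:super}
For every $a>0$ there is a supersolution $\ow_a\in C^2(\Omega)$ with $\ow_a\asymp\Psi_a(\rho)$, uniformly in $a$.
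\end{prop}

\begin{proof}
Choose $\Lambda>1$ such that $\log(\Phi(\Lambda r)/\Phi(r))\ge4C_1$ whenever $\Lambda r\le1$. Put $\eps_1=1/(4C_1)$, $\eps=\eps_1/D_\Lambda$, and
\[
\vartheta=\frac{\eps\,k\gamma}{\eps+\beta},\qquad\text{so that}\qquad k-\vartheta=\frac{(1+\eps)\beta k}{\eps+\beta}.
\]
Let $w=h\,\widetilde\vartheta(\rho)$. Then $w\asymp\Psi(\rho)$, so $w\in\cX\cap C^2(\Omega)$. We claim that
\begin{equation}\label{eq:claim}
Lw(x)\lesssim\beta(t)y(t)\kappa(t),\qquad t=\rho(x).
\end{equation}
By \eqref{eq:rel} this gives $Lw\le Cf(w)$, and then $\ow_a=\lambda w$ is a supersolution if $\lambda\ge1$ and $\lambda^m\ge C$.

\emph{Case 1: $\beta(t)\ge\eps$.} We have $0\le\vartheta\le k\gamma$, and $k$ is decreasing. By \eqref{eq:av1} we may apply \eqref{eq:upper} with $q=0$ and $E=Ck(t)$. With \eqref{eq:av2} this gives
\[
Lw(x)\lesssim\kappa(t)\int_0^tk\gamma\Phi'\,dr+y(t)\kappa(t)\le2y(t)\kappa(t),
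\]
and \eqref{eq:claim} follows.

\emph{Case 2: $\beta(t)<\eps$.} By \eqref{eq:rel} and \eqref{eq:doub}, $|\vartheta-k(t)|\lesssim\beta(t)k(t)$ on $[t/(8N),2t]$. Also $\vartheta\le k(t)$ on $[t,1]$. So \eqref{eq:upper} applies with $q=k(t)$ and $E=C\beta(t)k(t)$. Put $\Pi(v)=C_1v^+-v^-$. By \eqref{eq:av2},
\[
Lw(x)\le c_1\kappa(t)\int_0^t\Pi(\vartheta-k(t))\,\Phi'\,dr+C\beta(t)y(t)\kappa(t),
\]
where the last term also absorbs the error from $r\in[t/(4N),t]$. It remains to show that the integral is nonpositive.

Let $t_1=\sup\{r<t:\beta(r)\ge\eps_1\}$, with $\sup\emptyset=0$. On $(t_1,t)$ we have $k\Phi'\le\frac43y'$, so the integrals below are finite. We also have $k-\vartheta\ge2C_1\beta k$ there. Moreover,
\[
\Pi(\vartheta-k(t))\le C_1(k-k(t))-(k-\vartheta),\qquad
\int_{t_1}^t(k-k(t))\Phi'\le\int_{t_1}^t|k'|\Phi=\int_{t_1}^t\beta k\Phi' .
\]
Therefore
\begin{equation}\label{eq:gain}
\int_{t_1}^t\Pi(\vartheta-k(t))\,\Phi'\le-\frac12\int_{t_1}^t(k-\vartheta)\Phi' .
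\end{equation}
If $t_1=0$ we are done. Otherwise $\beta(t_1)=\eps_1$, so by \eqref{eq:doub} we have $\Lambda t_1<t$ and $\beta\ge\eps$ on $[t_1,\Lambda t_1]$. On this interval $k-\vartheta\ge k/2\ge y(t_1)/(2\Phi)$. By the choice of $\Lambda$, the right-hand side of \eqref{eq:gain} is at most $-C_1y(t_1)$. On the other hand,
\[
\int_0^{t_1}\Pi(\vartheta-k(t))\,\Phi'\le C_1\int_0^{t_1}k\gamma\Phi'\le C_1y(t_1).
\]
Adding the two bounds completes the proof.
\end{proof}

\begin{prop}\label{prop:sub}
For every $a\notin\cP$ there is a subsolution $\uw_a\le\ow_a$ with $\uw_a\asymp\Psi_a(\rho)$, uniformly in $a$.
\end{prop}

\begin{proof}
Put $\theta_0(t)=k(1)+\int_t^1(1-t/r)|k'(r)|\,dr$. This function is decreasing and convex, and
\begin{equation}\label{eq:theta0}
\theta_0-t\theta_0'=k,\qquad\theta_0''=\frac{|k'|}t\asymp\frac{\beta k}{t^2},\qquad\frac{k(2t)}2\le\theta_0(t)\le k(t)\quad\text{for }t\le\frac12 .
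\end{equation}
For a constant $H\ge1$, to be fixed last, let
\[
\chi=1\wedge H\gamma,\qquad\theta=\theta_0\widetilde\chi,\qquad w=h\,\theta(\rho).
\]
Since $\gamma\le\chi\le H\gamma$, we have $w\asymp\Psi(\rho)$ once $H$ is fixed. We show that $Lw(x)\gtrsim\beta(t)y(t)\kappa(t)$ for $t=\rho(x)$. Then $Lw\ge cf(w)$, and a small fixed multiple of $w$ is the required subsolution. In the two cases below, the constants do not depend on $H$.

Apply \eqref{eq:upper} to $-\theta$ with $q=0$ and $E=Ck(t)$. Since $\theta\gtrsim\widetilde{k\chi}$ on $(0,1/2]$, \eqref{eq:av2} gives constants $c_2>0$ and $Q\ge2$ such that
\begin{equation}\label{eq:lower}
Lw(x)\ge c_2\kappa(t)\Big(\int_0^tk\chi\Phi'\,dr-(Q-1)y(t)\Big).
\end{equation}
Choose $\Lambda>1$ with $\log(\Phi(r)/\Phi(r/\Lambda))\ge2Q$ for $r\le1$. Then choose $\eps\in(0,1/Q]$ with $\Lambda^{\eps D_\Lambda}\le2$. Let $\Lambda_1\ge\max\{\Lambda,2N\}$ be a large constant, specified in Case 2, and put $H=D_{4N\Lambda_1}/\eps$. By \eqref{eq:doub},
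\begin{equation}\label{eq:chi}
\gamma(r)\ge\eps\quad\Longrightarrow\quad\chi=\widetilde\chi=1\ \text{ on }[r/\Lambda_1,\Lambda_1r]\cap(0,1].
\end{equation}

\emph{Case 1: $\gamma(t)\le\eps$.} Let $t_0=\sup\{r\le t:\gamma(r)\ge\eps\}$, with $\sup\emptyset=0$. On $(t_0,t)$ we have $\chi\ge\gamma/\eps\ge Q\gamma$, so
\[
\int_{t_0}^tk\chi\Phi'\ge Q\big(y(t)-y(t_0+)\big).
\]
If $t_0=0$, then $y(t_0+)=0$ because $a\notin\cP$. If $t_0>0$, then $\gamma(t_0)=\eps$. On $[t_0/\Lambda,t_0]$ we then have $\chi=1$ and $y'/y\le\eps D_\Lambda/r$, whence $y\ge y(t_0)/2$. It follows that
\[
\int_{t_0/\Lambda}^{t_0}k\chi\Phi'\ge\frac{y(t_0)}2\log\frac{\Phi(t_0)}{\Phi(t_0/\Lambda)}\ge Qy(t_0).
\]
In both situations \eqref{eq:lower} gives $Lw(x)\ge c_2y(t)\kappa(t)$.

\emph{Case 2: $\gamma(t)>\eps$.} Let $(t_1,t_2)$ be the component of $\{r\in(0,1/4):\gamma(r)>\eps\}$ that contains $t$. By \eqref{eq:chi}, $\theta=\theta_0$ on $[t_1/\Lambda_1,\Lambda_1t_2]\cap(0,1]$. Let $\ell$ be the tangent to $\theta$ at $t$. It is decreasing, $\ell\le\theta_0$, and $\ell(0)=k(t)$.

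We first check that $\theta\ge\ell$ on $(t_1/\Lambda_1,1/4)$. This is clear if $\Lambda_1t_2\ge1/4$. Otherwise $\beta(t_2)=1-\eps\ge1/2$, and
\[
\ell(t_2)\le k(t_2),\qquad-\ell'\ge-\theta_0'(t_2)\ge\int_{t_2}^{2t_2}\frac{|k'(r)|}r\,dr\gtrsim\frac{k(t_2)}{t_2}.
\]
So for $\Lambda_1$ large we have $\ell\le0\le\theta$ on $[\Lambda_1t_2,1/4)$, as needed.

Put $I=\int_{(t_1/\Lambda_1,1/4)}(\theta-\ell)\,d\mu_x$, and take $\Lambda_1>2N$. If $r\in[t_1,t]$, $r>0$, and $s\in[r/(2N),r/2]$, then by \eqref{eq:theta0}
\[
\theta(s)-\ell(s)=\int_s^t(\tau-s)\theta_0''(\tau)\,d\tau\ge\int_{r/2}^r\Big(\tau-\frac r2\Big)\theta_0''(\tau)\,d\tau\gtrsim\beta(r)k(r).
\]
Hence \eqref{eq:mu} gives
\begin{equation}\label{eq:I}
I\gtrsim\beta(r)y(r)\kappa(t).
\end{equation}
If $t_1>0$, then $\beta(t_1)\ge1/2$ and $\theta-\ell\ge-k(t)\ge-k(t_1)$ on $(0,1)$. By \eqref{eq:mu}, and \eqref{eq:I} with $r=t_1$,
\[
\int_{(0,t_1/\Lambda_1]}(\theta-\ell)\,d\mu_x\ge-Ck(t_1)\Phi(t_1/\Lambda_1)\kappa(t)\ge-C'\Lambda_1^{-\delta_1}I\ge-\frac I2,
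\]
provided that $\Lambda_1$ is large. Since $\theta'(t)\le0$, \eqref{eq:identity} yields $Lw(x)\ge I/2$, whether or not $t_1>0$. Now use \eqref{eq:I} with $r=t$.
\end{proof}

To compare the barriers with arbitrary solutions we need some standard tools, cf.\ \cite[Lemma 3.11 and Proposition 5.1]{CVW}. For continuous functions the proofs are short, and we include them.

\begin{lemma}\label{lem:tools}
Let $u,v\in\cX$, let $D\subset\Omega$ be open, and let $F\in C(D)$.
\begin{enumerate}
\item Suppose that $Lu\ge F$ in $D$, that $\overline B(x,r)\subset D$, and that $\zeta\in C^2(\overline B(x,r))$ satisfies $u\le\zeta$ on this ball, with equality at $x$. Then
\[
F(x)\le\|D^2\zeta\|_\infty\int_{|z|<r}|z|^2j(|z|)\,dz+\int_{|z|\ge r}(u(x+z)-u(x))j(|z|)\,dz .
\]
\item Suppose that $Lu\ge f_0(u)$ and $Lv\le f_0(v)$ in $D$, with $f_0$ continuous and nondecreasing. If $\{u>v\}$ is contained in $D$ and relatively compact in $\Omega$, then it is empty.
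\item If $Lu=F$ in $D$, then $Lu^+\ge1_{\{u>0\}}F$ in $D$ in the sense of distributions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_n,F_n$ be mollifications of $u,F$. Then $u_n\to u$ in $L^1$ and locally uniformly in $\Omega$.

(i) Fix $\eps>0$. The maximum of $u_n-\zeta-\eps|\cdot-x|^2$ over $\overline B(x,r)$ is attained at points $x_n\to x$. With $r_n=r-|x_n-x|$ and $n$ large,
\[
F_n(x_n)\le Lu_n(x_n)\le(\|D^2\zeta\|_\infty+\eps)\int_{|z|<r}|z|^2j\,dz+\int_{|z|\ge r_n}(u_n(x_n+z)-u_n(x_n))j\,dz .
\]
Let $n\to\infty$ and then $\eps\to0$.

(ii) Otherwise $u-v$ has a positive global maximum at some $x\in D$. Apply (i) to $u-v$ with a constant $\zeta$. Since $u-v=0$ off $\Omega$, we get $f_0(u(x))-f_0(v(x))<0$, a contradiction.

(iii) Let $\Gamma$ be smooth, convex and Lipschitz, with $\Gamma(0)=0$. Then $L\Gamma(u_n)\ge\Gamma'(u_n)Lu_n$ pointwise, so $L\Gamma(u)\ge\Gamma'(u)F$ in $D$. Let $\Gamma(s)\to s^+$ in such a way that $\Gamma'\to1_{(0,\infty)}$ boundedly.
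\end{proof}

The next proof adapts the local boundedness argument of Caffarelli and Silvestre \cite{CS}, keeping track of the absorption term.

\begin{lemma}\label{lem:local}
Let $f_0=f$ or $f_0=0$. Let $0\le u\in\cX$ satisfy $Lu\ge f_0(u)$ in $B(x,r)$, where $r\le1$ and $\overline B(x,r)\subset\Omega$. Then
\[
f_0(u(x))+u(x)\Phi(r)^{-2}\lesssim T_ru(x).
\]
\end{lemma}

\begin{proof}
Assume $u(x)>0$ and put $\omega(z)=1-|z-x|^2/r^2$. The maximum $Q\ge u(x)$ of $\omega^{d+2}u$ over $\overline B(x,r)$ is attained at a point $x_0$ with $\omega_0:=\omega(x_0)>0$. On $\overline B(x_0,\omega_0r/4)$ we have $\omega\ge\omega_0/2$. There $\zeta=Q\omega^{-d-2}$ touches $u$ from above at $x_0$, and $|D^2\zeta|\lesssim u(x_0)(\omega_0r)^{-2}$. For $r_1=\eps\omega_0r$ with $\eps\le1/4$, Lemma \ref{lem:tools}(i) and \eqref{eq:j} give
\[
f_0(u(x_0))\le(C\eps^2-c)\frac{u(x_0)}{\Phi(r_1)^2}+\int_{|z-x_0|\ge r_1}u(z)j(|z-x_0|)\,dz .
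\]
Fix $\eps$ with $C\eps^2\le c/2$. In the integral, $|z-x_0|\le r+|z-x|\le3|z-x_0|/(\eps\omega_0)$. Hence, by \eqref{eq:j},
\[
f_0(u(x_0))+u(x_0)\Phi(r)^{-2}\lesssim\omega_0^{-d-2}\,T_ru(x).
\]
Multiply by $\omega_0^{d+2}$ and use $f_0(Q)\le\omega_0^{d+2}f_0(u(x_0))$.
\end{proof}

We close the section with the a priori estimate. It assumes nothing about the boundary behaviour of $u$ beyond integrability.

\begin{prop}\label{prop:apriori}
Assume \eqref{eq:KO}. For every subsolution $u$, $f(u(x))/\kappa(\rho(x))\to0$ as $x\to\partial\Omega$.
\end{prop}

\begin{proof}
Assume $u\not\equiv0$ and put $S(r)=\sup_{x\in\Omega}T_ru(x)/\kappa(r)$, which is finite because $u\in L^1$. Lemma \ref{lem:local} gives $f(u)\lesssim S(\rho)\kappa(\rho)$, so it suffices to prove $S(0+)=0$.

Fix $r\le1$ and $x\in\Omega$. Write $S=S(r)$, $s_n=2^{-n}r$ and $\nu(dz)=j(r+|x-z|)\,dz$. Split $\Omega$ into $E_0=\{\rho>r/2\}$ and $E_n=\{s_n/2<\rho\le s_n\}$, $n\ge1$. By Lemma \ref{lem:local}, $f(u)\lesssim T_{s_n}u$ on $E_n$. Lemma \ref{lem:layers}(i), together with (iii) when $n\ge1$, gives
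\[
\nu(E_n)\lesssim s_n\kappa(r),\qquad\int_{E_n}f(u)\,d\nu\lesssim s_n\kappa(r)\,S\kappa(s_n),\qquad n\ge0 .
\]
Since $f(s)/s$ is increasing, $u\le p+pf(u)/f(p)$ for every $p>0$. We use this on $E_n$ with $p=f^{-1}(S\kappa(s_n))$ and sum over $n$:
\[
\frac{T_ru(x)}{\kappa(r)}\lesssim\sum_{n\ge0}s_nf^{-1}(S\kappa(s_n))\le2\int_0^rf^{-1}(S\kappa(s))\,ds .
\]
Taking the supremum over $x$, we obtain
\[
S\lesssim\big(S^{1/(1+m)}+S^{1/(1+M)}\big)\int_0^rf^{-1}(\kappa(s))\,ds .
\]
Both exponents are less than one, and the integral tends to zero with $r$. Hence $S(0+)=0$.
\end{proof}

\section{Existence and uniqueness of a large solution}

We first produce solutions from supersolutions. The argument for continuity of the limit follows the idea used in \cite{Aba,CVW}.

\begin{lemma}\label{lem:exist}
Let $w\in C^2(\Omega)$ be a supersolution. There is a solution $u\le w$ such that $v\le u$ for every subsolution $v\le w$.
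\end{lemma}

\begin{proof}
Let $\Omega^n\uparrow\Omega$ be smooth, relatively compact open sets, and put $f_n(s)=f(s^+\wedge\sup_{\Omega^n}w)$. By (P3), the map $\xi\mapsto G_{\Omega^n}(Lw-f_n(w+\xi))$ is continuous on $C_0(\Omega^n)$ and has relatively compact range. By Schauder's theorem it has a fixed point $\xi_n$. Then $u_n=w+\xi_n\in\cX$ satisfies $Lu_n=f_n(u_n)$ in $\Omega^n$ and equals $w$ elsewhere.

By Lemma \ref{lem:tools}(ii), $v\le u_n\le w$ for every subsolution $v\le w$, including $v=0$. Hence $Lu_n=f(u_n)$ in $\Omega^n$, and the same lemma gives $u_{n+1}\le u_n$. Let $u=\lim u_n$; the convergence holds in $L^1$. For $l>n$ we have $u_n-u_l\ge0$ and $L(u_n-u_l)\ge0$ in $\Omega^n$. Lemma \ref{lem:local} with $f_0=0$ then shows that the convergence is locally uniform. So $u\in\cX$ and $Lu=f(u)$ in $\Omega$.
\end{proof}

\begin{prop}\label{prop:compare}
\begin{enumerate}
\item Suppose that $\cP=(a^*,\infty)$ with $0\le a^*<\infty$. Then every subsolution satisfies $u\lesssim\Psi_{a^*}(\rho)$, where $\Psi_0:=0$.
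\item If $a\notin\cP\cup\cB$, then every large solution satisfies $u\ge\uw_a$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $a\in\cP$. By Lemma \ref{lem:sets}(i) and \eqref{eq:rel}, condition \eqref{eq:KO} holds and $f(\ow_a)\gtrsim y_a(0+)\kappa(\rho)$ near $\partial\Omega$. Proposition \ref{prop:apriori} gives $u\le\ow_a$ near $\partial\Omega$, and Lemma \ref{lem:tools}(ii) extends this to $\Omega$. Thus $u\le C\Psi_a(\rho)$ with $C$ independent of $a$. Let $a\downarrow a^*$.

(ii) Since $a\notin\cB$, the quotient $\Psi/\Phi'$ is bounded along a sequence tending to zero. By \eqref{eq:large}, for every $\Lambda\ge1$ there are therefore arbitrarily small $t$ with
\begin{equation}\label{eq:layer}
u\ge\Lambda\Psi(t)\quad\text{on }A_t .
\end{equation}
Put $v=\uw_a-u$. It suffices to show that, if $\Lambda$ exceeds a fixed constant, then \eqref{eq:layer} implies $v\le0$ on the compact set $\{\rho\ge t/N\}$.

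Lemma \ref{lem:local} with radius $t/(2N)$, together with \eqref{eq:ode}, gives
\[
T_tu\gtrsim\Lambda\big(f(\Psi(t))+\Psi(t)\Phi(t)^{-2}\big)\asymp\Lambda y(t)\kappa(t)\quad\text{on }A_t .
\]
For $s\ge t$ we have $\Psi(s)\le k(s)\Phi(s)/s\le y(t)/t$. So Lemma \ref{lem:layers}(i) gives $T_t\uw_a\lesssim y(t)\kappa(t)$. Hence, for large $\Lambda$,
\begin{equation}\label{eq:vminus}
v<0\quad\text{and}\quad T_tv^-\gtrsim\Lambda y(t)\kappa(t)\qquad\text{on }A_t .
\end{equation}

Suppose that the maximum of $v$ over $\{\rho\ge t/N\}$ is positive and attained at $x$. Then $r:=\rho(x)>t$, so $x$ is a local maximum. We have $Lv\ge f(\uw_a)-f(u)$, and the right-hand side is positive at $x$. Moreover,
\[
v-v(x)\le\uw_a1_{\{\rho<t/N\}}-v^-\quad\text{on }\R^d .
\]
Apply Lemma \ref{lem:tools}(i) with a constant $\zeta$ and let the radius tend to zero. Using \eqref{eq:lip} and Lemma \ref{lem:layers}(i), we get
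\[
T_rv^-(x)\le\int v^-(z)j(|x-z|)\,dz\le\int_{\{\rho<t/N\}}\uw_a(z)j(|x-z|)\,dz\lesssim y(t)\kappa(r).
\]
On the other hand, Lemma \ref{lem:layers}(iii) and (ii) and \eqref{eq:vminus} give
\[
t\kappa(t)\,T_rv^-(x)\gtrsim T_r\big(1_{A_t}T_tv^-\big)(x)\gtrsim\Lambda y(t)\kappa(t)\,t\kappa(r).
\]
Thus $\Lambda\lesssim1$, which is false for large $\Lambda$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\phi$ and $f$ be as in Section 2, and let $\Omega\subset\R^d$, $d\ge2$, be a bounded $C^{1,1}$ open set.
\begin{enumerate}
\item Problem \eqref{eq:eq} has a large solution if and only if \eqref{eq:ode}--\eqref{eq:odebc} has a solution. For each solution $y$ of the latter there is a large solution $u$ with
\[
u(x)\asymp y'(\delta(x)\wedge1),\qquad x\in\Omega .
\]
\item If \eqref{eq:ode}--\eqref{eq:odebc} has exactly one solution, then \eqref{eq:eq} has exactly one large solution, and it dominates every solution of \eqref{eq:eq}.
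\item If \eqref{eq:ode}--\eqref{eq:odebc} has more than one solution, then \eqref{eq:eq} has a continuum of large solutions, no two of which are comparable.
\end{enumerate}
In particular, neither existence nor uniqueness depends on $\Omega$ or on $d$.
\end{thm}

\begin{proof}
(i) By Propositions \ref{prop:super} and \ref{prop:sub} and Lemma \ref{lem:exist}, there are solutions $u_a$ with
\begin{equation}\label{eq:ua}
u_a\asymp\Psi_a(\rho)\asymp\Psi_a(\delta\wedge1),\qquad a\notin\cP,
\end{equation}
uniformly in $a$. Since $V^*\asymp1/\Phi'$, the solution $u_a$ is large if $a\in\cL$.

Conversely, let $u$ be a large solution. If $\cP\ne\emptyset$, then $\cP=(a^*,\infty)$ by Lemma \ref{lem:sets}, and $u\lesssim\Psi_{a^*}(\rho)$ by Proposition \ref{prop:compare}(i). This forces $a^*>0$ and $a^*\in\cB$, so $a^*\in\cL$. If $\cP=\emptyset$, then $\cL=\cB$. Were this set empty, Proposition \ref{prop:compare}(ii) would give $u\gtrsim\Psi_a(\rho)$ for all $a$. Letting $a\to\infty$ we would get $u\equiv\infty$ in $\Omega$.

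(ii) Let $\cL=\{a^*\}$. Every $a>a^*$ lies in $\cB$, and hence in $\cP$. Every $a<a^*$ lies outside $\cP$, and hence outside $\cB$. Let $v$ be any large solution. Letting $a\uparrow a^*$ in Proposition \ref{prop:compare}(ii) gives $v\gtrsim\Psi_{a^*}(\rho)$. By Proposition \ref{prop:compare}(i), there is $C_2\ge1$ such that
\begin{equation}\label{eq:all}
w\le C_2v\quad\text{for every subsolution }w .
\end{equation}
For convex $f$, Marcus and V\'eron \cite{MV} pass from comparability to uniqueness by perturbing one solution with the difference of two. The following variant needs no convexity.

Let $u$ be a solution and suppose that $\Lambda:=\sup_\Omega u/v>1$. Note that $\Lambda\le C_2$. For $1<\lambda<\Lambda$ put
\[
w=\frac{2C_2}{\Lambda-\lambda}(u-\lambda v)^+,\qquad\text{so that}\qquad\sup_\Omega\frac wv=2C_2 .
\]
On $\{w>0\}$ we have $f(u)\ge\lambda^{1+m}f(v)$ and $f(v)\ge(2C_2)^{-1-M}f(w)$. By Lemma \ref{lem:tools}(iii),
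\[
Lw\ge\frac{2C_2}{\Lambda-\lambda}1_{\{w>0\}}\big(f(u)-\lambda f(v)\big)\ge\frac{\lambda^{1+m}-\lambda}{(2C_2)^M(\Lambda-\lambda)}\,f(w).
\]
For $\lambda$ close to $\Lambda$, the function $w$ is therefore a subsolution, contradicting \eqref{eq:all}. Hence $u\le v$. If $u$ is also large, then $v\le u$ by symmetry.

(iii) Here $\cL$ is a nondegenerate interval. By \eqref{eq:ua} and Lemma \ref{lem:distinct}, $u_{a_2}/u_{a_1}$ is unbounded whenever $a_1<a_2$ are in $\cL$.
\end{proof}

\begin{corollary}\label{cor:integral}
\begin{enumerate}
\item If \eqref{eq:KO} and \eqref{eq:S} hold, then there is a large solution.
\item If both fail and $t\Phi(t)f(\Phi(t)/t)$ is bounded on $(0,1]$, then there is a continuum of large solutions.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $\cL=(0,\infty)\setminus(\cM\cup\cP)$ by Lemma \ref{lem:sets}. In (i) the sets $\cM$ and $\cP$ are open, disjoint and nonempty, so they cannot cover $(0,\infty)$. In (ii) both are empty. Now apply Theorem \ref{thm:main}.
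\end{proof}

\section{Universal bounds and blow-up rates}

The first result answers the question of \cite[Section 5]{CVW} for nonnegative solutions with zero exterior data.

\begin{thm}\label{thm:KO}
The following are equivalent:
\begin{enumerate}
\item condition \eqref{eq:KO} holds;
\item some solution of \eqref{eq:eq} dominates all the others;
\item the solutions of \eqref{eq:eq} are uniformly bounded on each compact subset of $\Omega$;
\item the solutions of \eqref{eq:eq} are uniformly bounded at some point of $\Omega$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i), so that $\cP=(a^*,\infty)$. If $a^*=0$, then zero is the only solution by Proposition \ref{prop:compare}(i). If $a^*>0$, the same proposition gives $\lambda\ge1$ such that the supersolution $\lambda\ow_{a^*}$ dominates every solution. Lemma \ref{lem:exist} then yields (ii). Clearly (ii) implies (iii), and (iii) implies (iv). If (i) fails, then $\cP=\emptyset$, and the solutions \eqref{eq:ua} tend to infinity at every point of $\Omega$ as $a\to\infty$.
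\end{proof}

The criterion of Theorem \ref{thm:main} becomes explicit under \eqref{eq:R1}, and also under its counterpart
\begin{equation}\label{eq:R2}
\int_0^t\frac{\Phi(s)}{s^2U(s)}\,ds\lesssim\frac{\Phi(t)}{tU(t)},\qquad0<t\le1 .
\end{equation}
Under \eqref{eq:S} and \eqref{eq:KO}, respectively, define $K(t)>0$ and $J(t)>0$ by
\begin{equation}\label{eq:KJ}
\frac1{K(t)}\int_0^t\Phi(s)f\Big(K(t)\frac{\Phi(s)}s\Big)ds=1,\qquad\frac1{J(t)}\int_0^tf^{-1}\big(J(t)\kappa(s)\big)\,ds=1 .
\end{equation}
Multiplying $K(t)$ by $\lambda\ge1$ multiplies the first expression by at least $\lambda^m$. Multiplying $J(t)$ by $\lambda\ge1$ multiplies the second by at most $\lambda^{-m/(1+m)}$. So $K$ and $J$ are well defined, and a number that satisfies one of these equations up to constants is comparable to its solution.

\begin{thm}\label{thm:rate}
Assume \eqref{eq:R1} or \eqref{eq:R2}. One of them holds whenever $\phi$ and $f$ vary regularly at infinity. Then a large solution exists if and only if \eqref{eq:KO} and \eqref{eq:S} hold. In that case it is unique and, near $\partial\Omega$,
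\[
u\asymp K(\delta)\frac{\Phi(\delta)}\delta\quad\text{under \eqref{eq:R1}},\qquad
u\asymp f^{-1}\Big(\frac{J(\delta)}{\delta\,\Phi(\delta)^2}\Big)\quad\text{under \eqref{eq:R2}} .
\]
If both hold, then $u\asymp U(\delta)$. Moreover, \eqref{eq:R1} implies \eqref{eq:KO}, and \eqref{eq:R2} implies \eqref{eq:S}.
\end{thm}

\begin{proof}
The functions $Z_1=tU$ and $Z_2=\Phi/(tU)$ are doubling. Conditions \eqref{eq:R1} and \eqref{eq:R2} say that $W_i(t):=\int_0^tZ_i\,ds/s\asymp Z_i(t)$ for $i=1$ and $i=2$, respectively. In that case $(W_i^p)'\asymp Z_i^p/t$ for each fixed $p>0$, so
\begin{equation}\label{eq:powers}
\int_0^tZ_i(s)^p\,\frac{ds}s\asymp Z_i(t)^p .
\end{equation}
If $\phi$ and $f$ vary regularly, then $Z_1$ and $Z_2$ vary regularly at zero. Their product $\Phi$ has positive index, so one of them has positive index, and Karamata's theorem gives the corresponding condition.

Assume \eqref{eq:R1}. Since $\kappa=f(U)/Z_1$, we have $f^{-1}(q\kappa)\le U\big(1+(q/Z_1)^{1/(1+m)}\big)$ for $q>0$. By \eqref{eq:powers},
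\[
\int_0^tf^{-1}(q\kappa)\,ds\lesssim Z_1(t)+q^{1/(1+m)}Z_1(t)^{m/(1+m)} .
\]
This gives \eqref{eq:KO}. Let $a\in\cL$. By \eqref{eq:rel}, $y(t)\le\int_0^tf^{-1}(y(t)\kappa)\,ds$, so $y\lesssim Z_1$ and $\Psi\le y/t\lesssim U$. Hence $\beta/\gamma=\Phi^2f(\Psi)/\Psi\lesssim1$, and
\[
\Psi\asymp k\Phi/t,\qquad-k'\asymp\Phi f(k\Phi/t).
\]
Fix $t$. The function $\lambda(s)=k(s)/k(t)$ decreases from $\infty$ to $1$ on $(0,t]$, and
\[
\frac{-\lambda'(s)}{\lambda(s)^{1+M}}\lesssim\frac{\Phi(s)}{k(t)}f\Big(k(t)\frac{\Phi(s)}s\Big)\lesssim\frac{-\lambda'(s)}{\lambda(s)^{1+m}} .
\]
Integration over $(0,t)$ gives \eqref{eq:S} and $k\asymp K$. Thus $\Psi\asymp K\Phi/t$.

Assume \eqref{eq:R2}. Since $\Phi/t=Z_2U$, we have $\Phi f(q\Phi/t)\le\frac qt\big((qZ_2)^m+(qZ_2)^M\big)$. By \eqref{eq:powers},
\[
\frac1q\int_0^t\Phi f(q\Phi/s)\,ds\lesssim(qZ_2(t))^m+(qZ_2(t))^M .
\]
This gives \eqref{eq:S}. Let $a\in\cL$. The function $k$ falls from $2k(t)$ to $k(t)$ within $(0,t]$, so $k(t)\le\int_0^t\Phi f(2k(t)\Phi/s)\,ds$. Hence $kZ_2\gtrsim1$, that is, $y\gtrsim tU$. By \eqref{eq:ode}, $\Psi\gtrsim U$. Therefore $\beta\asymp1$ and $\Psi\asymp f^{-1}(y\kappa)$. Now $\lambda(s)=y(s)/y(t)$ increases from $0$ to $1$ on $(0,t]$, and
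\[
\frac{\lambda'(s)}{\lambda(s)^{1/(1+M)}}\lesssim\frac{f^{-1}(y(t)\kappa(s))}{y(t)}\lesssim\frac{\lambda'(s)}{\lambda(s)^{1/(1+m)}} .
\]
Integration gives \eqref{eq:KO} and $y\asymp J$. Thus $\Psi\asymp f^{-1}(J\kappa)$.

In either case, $\cL\ne\emptyset$ implies \eqref{eq:KO} and \eqref{eq:S}, and the functions $\Psi_a$, $a\in\cL$, are mutually comparable. By Lemma \ref{lem:distinct}, $\cL$ has at most one point. If both conditions hold, we have also shown that $\Psi\asymp U$. Theorem \ref{thm:main} and Corollary \ref{cor:integral} complete the proof.
\end{proof}

In particular, the solution constructed in \cite[Theorem 4.1]{CVW} is the only large solution, and it is comparable to $K(\delta)V(\delta)/\delta$.

\begin{remark}\label{rem:examples}
Let $L=-(-\Delta)^{\alpha/2}$, so that $\Phi(t)=t^{\alpha/2}$. After a change of variables, \eqref{eq:KO} and \eqref{eq:S} become
\[
\int_1^\infty\frac{ds}{f(s)^{1/(1+\alpha)}}<\infty\qquad\text{and}\qquad\int_1^\infty\frac{f(s)}{s^{1+p^*}}\,ds<\infty,\qquad p^*=\frac{2+\alpha}{2-\alpha}.
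\]
In (i)--(iii) we apply Theorem \ref{thm:rate} to an $f$ satisfying \eqref{eq:f}. The rates hold near $\partial\Omega$ and are checked by substitution in \eqref{eq:KJ}.
\begin{enumerate}
\item Let $f(s)=s^p$, $p>1$. A large solution exists if and only if $1+\alpha<p<p^*$. It is then the solution of \cite{CFQ}, and it is unique without any assumption on its rate.

\item Let $f(s)=s^{1+\alpha}\log^qs$ for large $s$. A large solution exists if and only if $q>1+\alpha$. Then $J(t)\asymp|\log t|^{(1+\alpha-q)/\alpha}$ and
\[
u\asymp\delta^{-1}|\log\delta|^{(1-q)/\alpha},\qquad\text{whereas}\qquad U(\delta)\asymp\delta^{-1}|\log\delta|^{-q/\alpha}.
\]
Here \eqref{eq:R1} fails for every $q$, and $u/U(\delta)\to\infty$. For $\alpha<q\le1+\alpha$, both \eqref{eq:Aba} and \eqref{eq:S} hold, yet there is no large solution. So the gap in \cite{Aba} noticed in \cite{CVW} cannot be closed without changing the hypotheses.

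\item Let $f(s)=s^{p^*}\log^{-q}s$ for large $s$. A large solution exists if and only if $q>1$. Then \cite[Theorem 4.1]{CVW} applies, but its upper bound is not sharp:
\[
u\asymp\delta^{\alpha/2-1}|\log\delta|^{(q-1)/(p^*-1)},\qquad U(\delta)\asymp\delta^{\alpha/2-1}|\log\delta|^{q/(p^*-1)}.
\]

\item Let $f(s)=s^{P(\log s)}$, where $P(\tau)=p_0+p_1\sin(\eps\log(1+\tau^2))$, $p_0-p_1=1+\alpha$ and $p_0+p_1=p^*$. The functions $P'$, $\tau P'$ and $\tau P''$ are $O(\eps)$ uniformly on $\R$. So for small $\eps>0$ the function $f$ is convex and satisfies \eqref{eq:f}. We have $f(s)\le s^{p^*}$ for $s\ge1$, so $t\Phi f(\Phi/t)\le1$ on $(0,1]$. Each of the equalities $f(s)=s^{1+\alpha}$ and $f(s)=s^{p^*}$ holds along a sequence tending to infinity. By \eqref{eq:f}, both integrals above diverge. Corollary \ref{cor:integral}(ii) gives a continuum of large solutions in every bounded $C^{1,1}$ open set, in particular in a ball. Thus alternative (iii) of Theorem \ref{thm:main} occurs, and the hypothesis of Theorem \ref{thm:rate} cannot be dropped.
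\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aba} N. Abatangelo, Very large solutions for the fractional Laplacian: towards a fractional Keller-Osserman condition, \emph{Adv. Nonlinear Anal.} 6 (2017), 383--405.

\bibitem{BB} M. Ben Chrouda and M. Ben Fredj, Blow up boundary solutions of some semilinear fractional equations in the unit ball, arXiv:1511.02162.

\bibitem{BVW} I. Bio\v ci\'c, Z. Vondra\v cek and V. Wagner, Semilinear equations for non-local operators: beyond the fractional Laplacian, \emph{Nonlinear Anal.} 207 (2021), 112303.

\bibitem{BW} I. Bio\v ci\'c and V. Wagner, Large solutions for subordinate spectral Laplacian, arXiv:2506.16780.

\bibitem{BJK} K. Bogdan, S. Jarohs and E. Kania, Semilinear Dirichlet problem for the fractional Laplacian, \emph{Nonlinear Anal.} 193 (2020), 111512.

\bibitem{BC} H. Brezis and X. Cabr\'e, Some simple nonlinear PDE's without solutions, \emph{Boll. Unione Mat. Ital.} (8) 1-B (1998), 223--262.

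\bibitem{CS} L. Caffarelli and L. Silvestre, The Evans-Krylov theorem for nonlocal fully nonlinear equations, \emph{Ann. of Math.} 174 (2011), 1163--1187.

\bibitem{CFQ} H. Chen, P. Felmer and A. Quaas, Large solutions to elliptic equations involving fractional Laplacian, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015), 1199--1228.

\bibitem{CHW} H. Chen, H. Hajaiej and Y. Wang, Boundary blow-up solutions to fractional elliptic equations in a measure framework, arXiv:1505.02490.

\bibitem{CKS} Z.-Q. Chen, P. Kim and R. Song, Dirichlet heat kernel estimates for rotationally symmetric L\'evy processes, \emph{Proc. Lond. Math. Soc.} 109 (2014), 90--120.

\bibitem{CD} I. Chowdhury and N. N. Dattatreya, Large solutions for fractional Laplacian on infinite cylindrical domains, arXiv:2607.25906.

\bibitem{CVW} I. Chowdhury, Z. Vondra\v cek and V. Wagner, Large solutions to semilinear equations for subordinate Laplacians in $C^{1,1}$ bounded open sets, arXiv:2506.13462.

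\bibitem{CDG} O. Costin, L. Dupaigne and O. Goubet, Uniqueness of large solutions, arXiv:1202.2217.

\bibitem{GKL} T. Grzywny, M. Kassmann and \L. Le\.zaj, Remarks on the nonlocal Dirichlet problem, \emph{Potential Anal.} 54 (2021), 119--151.

\bibitem{keller} J. B. Keller, On solutions of $\Delta u=f(u)$, \emph{Comm. Pure Appl. Math.} 10 (1957), 503--510.

\bibitem{KSV} P. Kim, R. Song and Z. Vondra\v cek, Uniform boundary Harnack principle for rotationally symmetric L\'evy processes in general open sets, \emph{Sci. China Math.} 55 (2012), 2317--2333.

\bibitem{KR} T. Kulczycki and M. Ryznar, Gradient estimates of harmonic functions and transition densities for L\'evy processes, \emph{Trans. Amer. Math. Soc.} 368 (2016), 281--318.

\bibitem{MV} M. Marcus and L. V\'eron, The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case, \emph{Arch. Rational Mech. Anal.} 144 (1998), 201--231.

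\bibitem{osserman} R. Osserman, On the inequality $\Delta u\ge f(u)$, \emph{Pacific J. Math.} 7 (1957), 1641--1647.

\end{thebibliography}

\end{document}
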